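\documentclass[preprint,3p,12pt,authoryear]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\re}{r.e.\ }
\newcommand{\Rt}{\mathcal{R}_{\mathrm{T}}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\fin}{\texttt{fin}}
\newcommand{\bm}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\begin{frontmatter}

\title{Characterizing the $>\omega^n$-fickle\\ recursively enumerable Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recursively enumerable (r.e.) Turing degree bounds the lattice $L_7$ exactly when it is $>\omega$-fickle, and bounds $M_3$ exactly when it is $\geq\omega^\omega$-fickle. Ko asked whether some lattice does the same for the $>\omega^2$-fickle degrees. We answer this question for all the intermediate levels at once. For each $n\geq1$ we give a lattice $F_n$ with $6n+1$ elements, made by nesting $n$ copies of $L_7$, which embeds below an \re degree if and only if that degree is $>\omega^n$-fickle, that is, not totally $\omega^n$-computably approximable. Hence every level of the Downey--Greenberg hierarchy below $\omega^\omega$ is definable in the \re degrees. Necessity comes from a general lower bound for configurations that we call ladders. This bound contains Ko's $\omega^\omega$ theorem as a special case, and shows that Cholak's candidate for the $\omega^2$ level needs $\geq\omega^\omega$-fickleness.
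\end{abstract}

\begin{keyword}
recursively enumerable \sep Turing degrees \sep fickleness \sep totally $\omega^n$-c.a.\ \sep lattice embedding \sep definability
\MSC 03D25 \sep 03D55
\end{keyword}

\end{frontmatter}

\section{Introduction}

Which finite lattices embed in the upper semilattice $\Rt$ of recursively enumerable (r.e.) Turing degrees is an old open question; see \citet{lls} for a survey. The non-distributive lattices $N_5$ and $M_3$ embed \citep{lachlan}, but some finite lattices do not \citep{ls}. For a lattice $L$ that does embed, one can ask which \re degrees $\bm d$ \emph{bound} $L$, in the sense that $L$ has an embedding into the \re degrees below $\bm d$ that preserves joins $\cup$ and meets $\cap$.

The known answers are phrased in the hierarchy of totally $\alpha$-computably approximable degrees of \citet{dg}. It ranks a degree by the number of mind changes needed to approximate the functions it computes, a quantity that \citet{ko} calls \emph{fickleness}. \citet{dgw} proved that the \re degrees bounding a critical triple are the $>\omega$-fickle ones, and \citet{al} showed that these are also the degrees bounding the seven-element lattice $L_7$. \citet{dg} proved that the \re degrees bounding $M_3$ are the $\geq\omega^\omega$-fickle ones.

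Between these two results lie the levels $\omega^2,\omega^3,\ldots$. \citet{ko} searched for a lattice that characterizes $>\omega^2$-fickleness. She strengthened the lower bound for $M_3$ by dropping one of its joins, and so obtained three more lattices at the level of $M_3$ and ruled out several candidates. The question itself was left open, and to our knowledge no intermediate level has since been characterized. We characterize all of them.

\begin{Theorem}\label{thm:short}
For every $n\geq1$ there is a lattice $F_n$ with $6n+1$ elements such that an \re degree bounds $F_n$ if and only if it is $>\omega^n$-fickle.
\end{Theorem}

Here $F_1=L_7$, so the theorem is new for $n\geq2$. The rest of this introduction defines the lattices and gives a fuller statement, Theorem~\ref{thm:main}. We prove sufficiency in Section~\ref{sec:sufficient} and necessity in Section~\ref{sec:necessary}. Neither proof relies on an earlier embedding or non-embedding theorem. Section~\ref{sec:screen} applies the lower bound to other lattices, and Section~\ref{sec:future} lists what remains open.

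\subsection{Fickleness below $\omega^\omega$}\label{sec:fickle}

We write $\leq$ for Turing reducibility between sets or functions, and $AB$ for $A\oplus B$. An ordinal below $\omega^n$ is identified with its $n$ \emph{digits} in Cantor normal form, most significant first, so that $\omega^n$ is the set of $n$-tuples of natural numbers in lexicographic order.

\begin{Definition}[\citealp{dg}]
A function $f:\omega\to\omega$ is \emph{$\omega^n$-computably approximable} ($\omega^n$-c.a.) if there are computable $f_s(x)\in\omega$ and $o_s(x)\in\omega^n$ such that $f(x)=\lim_s f_s(x)$, $o_{s+1}(x)\leq o_s(x)$, and $o_{s+1}(x)<o_s(x)$ whenever $f_{s+1}(x)\neq f_s(x)$.

A degree is \emph{$\leq\omega^n$-fickle} (totally $\omega^n$-c.a.) if all the functions it computes are $\omega^n$-c.a., and \emph{$>\omega^n$-fickle} otherwise. It is \emph{$\geq\omega^\omega$-fickle} (not totally ${<}\omega^\omega$-c.a.) if it computes a function that is $\omega^n$-c.a.\ for no $n$.
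\end{Definition}

For each $n\geq1$ there is an \re degree that is $>\omega^n$-fickle and $\leq\omega^{n+1}$-fickle \citep{dg}, so these classes are distinct.

We use two standard facts. The first is the modulus lemma: if $D$ is \re and $g\leq D$, then $g$ has a computable approximation $g_s$ such that $D$ computes, for each $k$, a stage from which $g_s\res k$ is constant.

The second is that there is an effective list $(n_e,f^e,o^e)_{e\in\omega}$ of partial approximations with the following properties. It is decidable whether $f^e_s(x)$ and $o^e_s(x)\in\omega^{n_e}$ are defined. Once they are, they stay defined, obey the two rules on ordinals above, and satisfy
\begin{equation}\label{eq:small}
f^e_s(x)<s.
\end{equation}
Every $\omega^n$-c.a.\ function is $\lim_s f^e_s$ for some $e$ with $n_e=n$. To obtain the list, run each pair of partial computable functions for $s$ steps, and report the last entry of the longest initial run that obeys the rules and has values below $s$.

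\citet{ko} defines fickleness with the sets in a degree in place of the functions it computes. For \re degrees this makes no difference, as we briefly recall. Let $g\leq D$ be as above, let $\mu(x)$ be the last stage at which $g_s(x)$ changes (or $0$), and put $\langle e,x\rangle\in Z$ just when $f^e_{\mu(x)}(\langle e,x\rangle)$ is defined and equals $0$. Then $ZD$ is a set in the degree of $D$. Suppose that $Z=\lim_s f^e_s$. At almost all stages $f^e_s(\langle e,x\rangle)$ agrees with the current guess at $Z(\langle e,x\rangle)$, and a change in $g_s(x)$ between two such stages forces $o^e_s(\langle e,x\rangle)$ to drop. So if $ZD$ is $\omega^n$-c.a., then so is $g$.

\subsection{Some ``Nested'' Lattices}\label{sec:nested}

Let $F_0$ be a single point, and obtain $F_{n+1}$ from $L_7$ by replacing its middle element with a copy of $F_n$, as in Figure~\ref{fig:F}. We number the copies of $L_7$ from the outside in.

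\begin{Definition}
The elements of $F_n$ are $c_0$ and, for $1\leq l\leq n$, the six elements $a_l,b_l,p_l,q_l,c_l,t_l$ of \emph{level} $l$. The element $c_0$ has level $0$, and $t_{n+1}$ is another name for $c_n$. The covering relations are
\[
c_{l-1}<p_l<c_l,\qquad c_{l-1}<q_l<c_l,\qquad p_l<a_l<t_l,\qquad q_l<b_l<t_l,\qquad t_{l+1}<t_l.
\]
\end{Definition}

\begin{figure}[tpb]
\centering
\begin{tikzpicture}[thick,every node/.style={circle,fill=black,inner sep=1.2pt}]
\begin{scope}[xshift=-6cm,yshift=1cm]
\node[label=below:{$c_0$}] (z) at (0,0) {};
\node[label=left:{$p_1$}] (p) at (-0.7,0.7) {};
\node[label=right:{$q_1$}] (q) at (0.7,0.7) {};
\node[label=right:{$c_1$}] (c) at (0,1.4) {};
\node[label=left:{$a_1$}] (a) at (-1.4,1.4) {};
\node[label=right:{$b_1$}] (b) at (1.4,1.4) {};
\node[label=above:{$t_1$}] (t) at (0,2.8) {};
\draw (z)--(p)--(a)--(t)--(b)--(q)--(z) (p)--(c)--(q) (c)--(t);
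\end{scope}
\node[label=below:{$c_0$}] (c0) at (0,0) {};
\node[label=left:{$p_1$}] (p1) at (-0.8,0.7) {};
\node[label=right:{$q_1$}] (q1) at (0.8,0.7) {};
\node[label=right:{$c_1$}] (c1) at (0,1.4) {};
\node[label=left:{$p_2$}] (p2) at (-0.6,2.0) {};
\node[label=right:{$q_2$}] (q2) at (0.6,2.0) {};
\node[label=right:{$c_2$}] (c2) at (0,2.6) {};
\node[label=left:{$a_2$}] (a2) at (-1.2,2.6) {};
\node[label=right:{$b_2$}] (b2) at (1.2,2.6) {};
\node[label=right:{$t_2$}] (t2) at (0,3.7) {};
\node[label=left:{$a_1$}] (a1) at (-3,2.6) {};
\node[label=right:{$b_1$}] (b1) at (3,2.6) {};
\node[label=above:{$t_1$}] (t1) at (0,5) {};
\draw (c0)--(p1)--(a1)--(t1)--(b1)--(q1)--(c0) (p1)--(c1)--(q1);
\draw (c1)--(p2)--(a2)--(t2)--(b2)--(q2)--(c1) (p2)--(c2)--(q2) (c2)--(t2)--(t1);
\end{tikzpicture}
\caption{On the left is $F_1=L_7$. On the right is $F_2$, which characterizes the $>\omega^2$-fickle \re degrees.}
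\label{fig:F}
\end{figure}

The following table lists all the incomparable pairs, with $w$ ranging over the interval $[c_l,t_{l+1}]$. It shows in particular that $F_n$ is a lattice.
\begin{equation}\label{eq:table}
\begin{array}{l|cc}
\text{pair} & \text{join} & \text{meet}\\ \hline
(p_l,q_l) & c_l & c_{l-1}\\
(a_l,b_l),\ (a_l,q_l),\ (p_l,b_l) & t_l & c_{l-1}\\
(a_l,w) & t_l & p_l\\
(b_l,w) & t_l & q_l
\end{array}
\end{equation}

One inequality is enough to keep all the elements apart.

\begin{Lemma}\label{lemma:injective}
A lattice homomorphism $\varphi$ on $F_n$ with $\varphi(a_n)\nleq\varphi(c_n)$ is injective.
\end{Lemma}
\begin{proof}
Write $u\equiv v$ for $\varphi(u)=\varphi(v)$. If $\varphi$ is not injective, it identifies a covering pair. If $c_{l-1}\equiv p_l$ or $q_l\equiv c_l$, joining with $b_l$ gives $b_l\equiv t_l$. If $b_l\equiv t_l$ or $t_{l+1}\equiv t_l$, meeting with $a_l$ gives $p_l\equiv a_l$. If $p_l\equiv a_l$, joining with $c_l$ gives $c_l\equiv t_l$. The other covering pairs are mirror images of these, so in every case $c_l\equiv t_l$ for some $l\geq1$. Since $c_l\leq c_n$ and $a_n\leq t_l$, we get $\varphi(a_n)\leq\varphi(c_n)$.
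\end{proof}

The feature of $F_n$ that demands fickleness is the following.

\begin{Definition}\label{def:ladder}
A triple $(A,B,C)$ of \re sets is a \emph{rung} if $A\leq BC$ and every \re set $W\leq A,B$ satisfies $W\leq C$. The rung is \emph{full} if also $B\leq AC$. A \emph{ladder} is a finite sequence of rungs $(A_i,B_i,C_i)_{1\leq i\leq m}$ such that $A_1\nleq C_1$ and
\[
C_{i+1}=B_i,\qquad A_i\leq A_{i+1}B_i\qquad(1\leq i<m).
\]
Its \emph{height} is the number of indices $i$ at which the rung is full. Ladders in a lattice are defined in the same way, with $\cup$ for the join and with $A\cap B\leq C$ as the second condition on a rung.
\end{Definition}

A ladder that consists of one full rung is a weak critical triple, as studied in \citet{cds} and \citet{dgw}. A lattice embedding into $\Rt$ sends ladders to ladders. By \eqref{eq:table}, the sequence
\begin{equation}\label{eq:ladder}
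(a_n,b_n,c_n),\quad(a_{n-1},b_{n-1},b_n),\quad\ldots,\quad(a_1,b_1,b_2)
\end{equation}
is a ladder of height $n$ in $F_n$. Indeed, for $l<n$ we have $a_l\cup b_{l+1}=b_l\cup b_{l+1}=t_l\geq a_{l+1}$ and $a_l\cap b_l=c_{l-1}\leq b_{l+1}$.

\begin{Theorem}\label{thm:main}
For $n\geq1$ and an \re degree $\bm d$, the following are equivalent.
\begin{enumerate}
\item $\bm d$ is $>\omega^n$-fickle.
\item $\bm d$ bounds $F_n$.
\item $\bm d$ bounds all the sets of some ladder of height at least $n$.
\end{enumerate}
\end{Theorem}

The implication from 1 to 2 is Theorem~\ref{thm:sufficient}, that from 2 to 3 follows from \eqref{eq:ladder}, and that from 3 to 1 follows from Theorem~\ref{thm:necessary}. Bounding a given finite lattice is a first-order property, so we also get:

\begin{Corollary}
For every $n\geq1$, the totally $\omega^n$-c.a.\ \re degrees are definable without parameters in $\langle\Rt,\leq\rangle$.
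\end{Corollary}

\section{Nested Lattices where $>\omega^n$-Fickleness is Sufficient}\label{sec:sufficient}

\begin{Theorem}\label{thm:sufficient}
Every $>\omega^n$-fickle \re degree bounds $F_n$.
\end{Theorem}

We prove the theorem by a tree construction with balls and traces, a method that goes back to \citet{lachlan}. The way we obtain permissions, and the ball sent to the bottom set with each permission, are adapted from \citet{dgw} and \citet{dg}; see also \citet{ko}. What is new is the arrangement of the traces into a counter with $n$ digits.

Fix an \re set $D$ and a function $g\leq D$ that is not $\omega^n$-c.a., with an approximation $g_s$ from the modulus lemma. A \emph{ball} is a number together with a \emph{target} in $F_n$, and its level is that of its target. \emph{Outer} balls have a target $a_l$ or $b_l$. \emph{Inner} balls have a target $p_l$, $q_l$ or $c_0$. There are no other balls. A ball chosen at stage $s$ exceeds $s$ and all earlier balls, while a computation at stage $s$ has use at most $s$. For $u\in F_n$, let
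\[
X_u=\{y: y\text{ is an enumerated ball with target}\leq u\}.
\]
We can decide whether a number is a ball and compute its target, so $u\leq v$ implies $X_u\leq X_v$. Also $X_{c_l}$ is the union of the sets $X_{p_l}$ and $X_{q_l}$.

The \emph{gates of level $l$} are the pairs $(a_l,b_l)$, $(a_l,t_{l+1})$ and $(b_l,t_{l+1})$. We meet the requirements
\begin{align*}
G:&\quad X_{t_1}\leq D,\\
J_l:&\quad X_{t_l}\leq X_{a_l}X_{q_l}\ \text{ and }\ X_{t_l}\leq X_{b_l}X_{p_l},\\
\rho_i:&\quad X_{a_n}\neq\Xi_i(X_{c_n}),\\
\eta_i:&\quad \Phi_0(X_u)=\Phi_1(X_v)=W\text{ is total}\implies W\leq X_{u\cap v}.
\end{align*}
Here $\Xi_i$ lists all functionals, and $\eta_i$ runs through all gates $(u,v)$ and pairs of functionals $\Phi_0,\Phi_1$. By \eqref{eq:table}, the $J_l$ give all the joins. The $\eta_i$ give all the meets, since each incomparable pair lies coordinatewise below a gate with the same meet. The $\rho_i$ and Lemma~\ref{lemma:injective} then make $u\mapsto\deg X_u$ an embedding.

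Here is the idea. While a witness for $\rho_i$ waits to be realized, we may not use balls below $c_n$. The joins therefore grow a trace that alternates between $a_n$ and $b_n$. The gate $(a_n,b_n)$ makes us enumerate this trace one ball at a time. After realization we can give each of its balls an inner companion, and in $L_7$ the growth ends there. In $F_n$ the companions lie below $t_l$ for each $l<n$, so new traces of the lower levels grow whenever we wait for the gates to recover. Each level thus contributes a factor of $\omega$ to the number of permissions.

A \emph{follower} $f$ has a \emph{permitting number} $k(f)$ and $n$ \emph{traces} $T_1,\ldots,T_n$. A trace is a finite list of \emph{packets} of balls, and is either \emph{open} or \emph{closed}. A ball is \emph{pending} if it has been chosen, has not been enumerated, and its follower has not been cancelled.

\begin{framed}
\noindent\textbf{Follower strategy.}
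\begin{enumerate}
\item \emph{Appoint} $f$ at stage $s$: Make all the traces empty and open, and set $k(f)=s$.
\item \emph{Grow}: At the end of every stage, append to each open $T_l$ an \emph{$a_l$-packet} and then a \emph{$b_l$-packet}, each consisting of one new ball with that target. The outer ball of the first packet of $T_n$ is the \emph{witness} of $f$.
\item \emph{Prepare} $f$: Close each open trace. On closing $T_l$, add a new $p_l$-ball to each of its $a_l$-packets and a new $q_l$-ball to each of its $b_l$-packets. Now let $l$ be least with $T_l$ nonempty. If $l<n$ and $T_l$ has just one packet, choose a new $q_l$-ball, the \emph{$l$-link}, which belongs to no packet. In any case choose a new $c_0$-ball, the \emph{permitting ball}. The follower is now \emph{ready}.
\item \emph{Move} a ready $f$ at stage $s$: Let $l$ be least with $T_l$ nonempty; this is the \emph{level of the move}. Enumerate and remove the last packet of $T_l$, the $j$-link for every $j<l$, and the permitting ball. Open $T_j$ for every $j<l$, and set $k(f)=s$. The follower is no longer ready. If $T_n$ is now empty, $f$ has \emph{succeeded}, and it will be cancelled at once.
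\end{enumerate}
\end{framed}

The following properties are immediate from the rules.
\begin{itemize}
\item[(F1)] At the end of a stage, each $T_l$ of an existing follower is open and has packets of both kinds, or is closed and nonempty, or is closed and empty with the $l$-link pending.
\item[(F2)] A move of level $l$ enumerates only balls of level $\leq l$. It leaves no previously chosen ball of $f$ of level $<l$ pending.
\item[(F3)] Inner balls of $f$ are chosen only when $f$ is prepared.
\item[(F4)] The \emph{rank} $(|T_n|,\ldots,|T_1|)\in\omega^n$ of a ready follower is nonzero, and strictly decreases from one preparation to the next. So each follower moves finitely often.
\end{itemize}

Our tree is $\{\infty,\fin\}^{<\omega}$, with $\infty$ to the left of $\fin$. A node of length $i$ works for $\rho_i$, and its two successors guess the outcome of $\eta_i$. A node is \emph{stronger} than its proper extensions and than the nodes to its right. To \emph{initialize} a node is to cancel its followers and declare it unsatisfied. Let $\length_i(s)$ be the largest $m\leq s$ such that the two sides of $\eta_i$ converge and agree on all inputs below $m$ at the start of stage $s$.

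A ready follower $f$ is \emph{permitted} at stage $s$ if $g_s\res k(f)\neq g_{s-1}\res k(f)$. An unsatisfied node $\sigma$ of length $i$ \emph{requires attention} if one of the following holds:
\begin{itemize}
\item[(a)] All its followers, if any, are ready.
\item[(b)] Its youngest follower is not ready, and either has moved before or has a witness $y$ with $\Xi_i(X_{c_n};y)\downarrow=0$ at the present stage.
\end{itemize}

\begin{framed}
\noindent\textbf{Construction.} At first all nodes are unsatisfied and have no followers. Stage $s$ has two cases.

\emph{Case 1: Some follower is permitted.} Move the oldest such follower $f$, and let $\sigma$ be its node. Cancel all younger followers and initialize all nodes weaker than $\sigma$. If $f$ has succeeded, declare $\sigma$ satisfied and cancel all its followers.

\emph{Case 2: Otherwise.} Define a node $\delta_s$ of length $s$, and call $s$ a \emph{$\sigma$-stage} for each $\sigma\preceq\delta_s$. Given $\sigma=\delta_s\res i$, let $\delta_s(i)=\infty$ if $\length_i(s)>\length_i(s')$ for all earlier $\sigma$-stages $s'$, and let $\delta_s(i)=\fin$ otherwise. Initialize the nodes to the right of $\delta_s$. If some $\sigma\preceq\delta_s$ requires attention, take the shortest. Under (a), appoint a new follower for $\sigma$. Under (b), prepare its youngest follower. Then initialize all nodes weaker than $\sigma$.

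In both cases, finish the stage by growing all open traces.
\end{framed}

A node \emph{acts} when one of its followers is appointed, prepared or moved. Of two coexisting followers, the older belongs to the same node or to a stronger one. Only the youngest follower of a node can fail to be ready. Consequently,
\begin{itemize}
\item[(F5)] after a follower is prepared or moved, no younger follower remains.
\end{itemize}
Case 2 occurs infinitely often, because each occurrence of Case 1 uses up a ready follower. The \emph{true path} is the leftmost path whose nodes are each visited infinitely often.

\begin{Lemma}
The requirements $G$ and $J_l$ are met.
\end{Lemma}
\begin{proof}
The number $k(f)$ is fixed between moves of $f$, and $f$ cannot move once $g_s\res k(f)$ has settled. So $D$ can decide whether $f$ will move again. By (F4) it can find all the moves of $f$, which proves $G$.

For $J_l$ we use the oracle $O=X_{a_l}X_{q_l}$. The other oracle is handled in the same way, with $a_l$ and $b_l$ exchanged. Note that both oracles decide all balls with target $p_l$ or $q_l$. Let $y$ be a ball with target $\leq t_l$, belonging to $f$. If its target is below $a_l$ or $q_l$, ask $O$. Otherwise $y$ has target $b_l$ or has level $>l$.

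Starting from any stage, run the construction until $y$ is enumerated, or $f$ is cancelled, or we find a pending ball $y'$ of $f$, with target $a_l$, $p_l$ or $q_l$, that $f$ must enumerate no later than $y$. This search ends:
\begin{itemize}
\item Suppose $y$ has level $>l$. By (F1), we can take for $y'$ an $a_l$-ball of $T_l$, an inner ball of $T_l$, or the $l$-link. By (F2), all of these go no later than $y$.
\item Suppose $y$ has target $b_l$. If $T_l$ is closed, take the $q_l$-ball in the packet of $y$. If $T_l$ is open, then at the next stage $f$ is cancelled, or $T_l$ is closed, or an $a_l$-packet is appended behind $y$. In the last case take the ball of that packet.
\end{itemize}
Having found $y'$, ask $O$ whether it is ever enumerated. If not, neither is $y$. If so, wait for that move and repeat. By (F4) there are finitely many repetitions.
\end{proof}

\begin{Lemma}\label{lemma:rho}
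Each node $\sigma$ on the true path is initialized finitely often and acts finitely often, and $\rho_{|\sigma|}$ is met.
\end{Lemma}
\begin{proof}
We use induction on $i=|\sigma|$. Only finitely many followers are ever appointed to the left of $\sigma$. By (F4) and the induction hypothesis, $\sigma$ is initialized finitely often. Let $s^*$ be the last stage at which it is initialized, or $0$ if there is none. After $s^*$, the node receives attention at each $\sigma$-stage at which it requires it.

Suppose that $\sigma$ appoints infinitely many followers. Then it is never satisfied after $s^*$. We show that $g$ is $\omega^n$-c.a. Given $x$, list the stages after $\max(x,s^*)$ at which $\sigma$ appoints a follower, omit the first, and call the others $s_0<s_1<\cdots$. Let $E$ be the set of followers that $\sigma$ has at the start of $s_0$. At each $s_j$ all surviving members of $E$ are ready. Let $o_j\in\omega^n$ be the coordinatewise sum of their ranks.

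The youngest survivor of $E$ always has permitting number $>x$. At $s_0$ this is because it was appointed or has moved after stage $x$. Later, a member of $E$ can be cancelled only by the move of an older member, which then becomes the youngest survivor and gets a new permitting number.

By (F4), $o_{j+1}\leq o_j$, and the inequality is strict if a member of $E$ moves between $s_j$ and $s_{j+1}$. Suppose that $g_{s_j}(x)\neq g_{s_{j+1}}(x)$. At the first change of $g_s(x)$ after $s_j$, either a member of $E$ has already moved since $s_j$, or the youngest survivor is permitted. In the latter case it or an older follower moves, and the mover is in $E$ because $\sigma$ is not initialized. So $o_{j+1}<o_j$. Thus $(g_{s_j}(x),o_j)_{j\in\omega}$ is an $\omega^n$-computable approximation of $g(x)$, uniformly in $x$. This contradicts the choice of $g$.

So $\sigma$ appoints finitely many followers, and acts finitely often by (F4). If it ends up unsatisfied, then it has a permanent follower that is never prepared. For the witness $y$ of this follower we have $X_{a_n}(y)=0$, while $\Xi_i(X_{c_n};y)$ does not converge to $0$.

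Otherwise a follower $f$ of $\sigma$ succeeds after $s^*$, and its witness $y$ enters $X_{a_n}$. At the stage $s$ when $f$ was first prepared, $\Xi_i(X_{c_n};y)\downarrow=0$. Only inner balls enter $X_{c_n}$, and those of $f$ exceed $s$ by (F3). No younger follower survived stage $s$, and followers appointed later have balls above $s$. No older follower moves after $s$: before the success this would cancel $f$, and afterwards the older followers that remain belong to stronger nodes, which no longer act. So the computation is preserved.
\end{proof}

\begin{Lemma}\label{lemma:eta}
Every $\eta_i$ is met.
\end{Lemma}
\begin{proof}
Let $(u,v)$ be the gate of $\eta_i$, let $l$ be its level, and put $z=u\cap v$. Assume that $\Phi_0(X_u)=\Phi_1(X_v)=W$ is total. Then $\length_i(s)\to\infty$, so the node $\beta$ of length $i+1$ on the true path ends in $\infty$. Fix a stage $s^*$ after which $\beta$ is never initialized. No node stronger than $\beta$ acts after $s^*$.

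Given $m$, call a $\beta$-stage $r>s^*$ \emph{believable} if $\length_i(r)>m$ and no ball with target $\leq z$ that is pending at the start of $r$ is ever enumerated. The oracle $X_z$ can recognize such stages. To see that one exists, take a long node $\gamma\succeq\beta$ on the true path, and let $r$ be the first $\gamma$-stage after its last initialization. At $r$ the node $\gamma$ has no followers, it appoints one, and the followers of weaker nodes are cancelled. Stronger nodes never act again. So no ball at all that is pending at the start of $r$ is ever enumerated.

It remains to show that the common value of the two sides on $m$ at any believable stage $r$ is $W(m)$. Let $r=r_0<r_1<\cdots$ be the $\beta$-stages from $r$ on. At each of them both sides converge on $m$ and agree, and nothing is enumerated. Call $(r_k,r_{k+1})$ the $k$-th \emph{interval}. A ball \emph{injures side} $w\in\{u,v\}$ if it is enumerated in the $k$-th interval for some $k$, has target $\leq w$, and is below the use of the $w$-side computation on $m$ at $r_k$. It is enough to prove that in no interval are both sides injured, for then the common value never changes. We shall use the following observation repeatedly.
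\begin{itemize}
\item[($*$)] If a ball chosen at or after $r_j$ injures side $w$ in the $k$-th interval, then side $w$ was injured in the $k'$-th interval for some $k'$ with $j\leq k'<k$.
\end{itemize}
Indeed, otherwise the computation at $r_k$ is the one from $r_j$, whose use is at most $r_j$.

\medskip\noindent\emph{Step 1: Only old followers injure.} Call a follower \emph{old} if it exists at the start of $r$ and its node extends $\beta$ (possibly being $\beta$). Followers to the right of $\beta$ are cancelled at every $r_k$, so by ($*$) they never injure. Consider the first injury by a follower $f$ that is not old. Its node extends $\beta$, so $f$ was appointed at some $r_j$. By ($*$) there was an earlier injury after $r_j$. It came from an old follower, whose move cancelled $f$ by (F5). This is a contradiction.

\medskip\noindent\emph{Step 2: Reduction to a single follower.} An old follower that is ready at the start of $r$ never moves again, because its permitting ball has target $c_0\leq z$. Now let $f$ be an old follower that moves in the $k$-th interval. It was prepared at some $\beta$-stage in $[r,r_k]$; let $r'$ be the first such stage.

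No other old follower moves between $r'$ and $r_{k+1}$. The younger ones are gone after $r'$ by (F5). An older one would have had to be prepared at a $\beta$-stage in $[r,r_k]$, and that would have cancelled $f$. So all injuries between $r'$ and $r_{k+1}$ are due to $f$. Moreover, $f$ moves only once in each interval, since it is prepared only at $\beta$-stages. We must therefore show that the move of $f$ in the $k$-th interval does not injure both sides.

For the rest of the proof we consider only the moves of $f$ between $r'$ and $r_{k+1}$. By believability and (F3),
\begin{itemize}
\item[($**$)] each inner ball with target $\leq z$ in one of these moves was chosen at a $\beta$-stage $r_j\geq r'$.
\end{itemize}

\noindent\emph{Step 3: Balls of level $<l$ do not injure.} The outer ones have targets below neither side. The inner ones have targets $\leq c_{l-1}\leq z$. Suppose that $y$ is the first of them to injure. By ($**$) and ($*$), some move of $f$ injured a side after $y$ was chosen and before $y$ was enumerated. By the choice of $y$, that injury came from a ball of level $\geq l$. By (F2), the move had level $\geq l$ and could not have left $y$ pending. This is a contradiction.

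\medskip\noindent\emph{Step 4: The three gates.} By Step 3, moves of level $<l$ injure nothing. Ignoring balls of level $<l$, each other move enumerates one of the following:
\begin{itemize}
\item[(i)] an $a_l$-packet, with targets $a_l$ and $p_l$;
\item[(ii)] a $b_l$-packet, with targets $b_l$ and $q_l$;
\item[(iii)] the $l$-link, with target $q_l$, and some balls of level $>l$.
\end{itemize}
The targets of level $>l$ lie below $t_{l+1}$, and below neither $a_l$ nor $b_l$.

Suppose that the gate is $(a_l,b_l)$. Type (i) cannot injure side $b_l$, and types (ii) and (iii) cannot injure side $a_l$, so we are done.

Suppose now that the gate is $(w,t_{l+1})$ with $w\in\{a_l,b_l\}$, and that our move injures side $w$. First assume that it has type (i) or (ii). Then it enumerates a $w$-packet, whose inner ball has target $w\cap t_{l+1}=z$. By ($**$), this ball was chosen at some $r_j\geq r'$, the stage at which $T_l$ was closed. From $r_j$ up to and including our move, all moves of $f$ have level $\leq l$. The only balls in them that could injure side $t_{l+1}$ are inner balls of packets of $T_l$, and all of these were chosen at $r_j$. By ($*$), none of them can be the first to injure that side after $r_j$. So side $t_{l+1}$ is not injured.

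Finally assume that the move has type (iii). Then $w=b_l$, $z=q_l$, and the ball injuring side $b_l$ is the $l$-link. By ($**$), the link was chosen at some $r_j\geq r'$, when only one packet remained in $T_l$. This was the first packet of the trace, so it was an $a_l$-packet. Between $r_j$ and our move, $f$ made one move of type (i) and otherwise only moves of level $<l$. None of these injured side $b_l$. By ($*$), the link does not injure it either, so this case does not occur.
\end{proof}

This completes the proof of Theorem~\ref{thm:sufficient}.

\section{Ladders where $>\omega^n$-Fickleness is Necessary}\label{sec:necessary}

The closest earlier lower bound is the following, which removes a join from the corresponding theorem of \citet{dg}.

\begin{Theorem}[{\citealp[Theorem 3.2]{ko}}]\label{thm:ko}
Let $A,B,C$ be \re sets with $A\leq BC$, $B\leq AC$ and $A\nleq C$. Suppose that every set below both $A$ and $B$ is below $C$, and that every set below both $A$ and $C$ is below $B$. Then every \re degree that bounds $A$, $B$ and $C$ is $\geq\omega^\omega$-fickle.
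\end{Theorem}

Ko also allows $B\nleq C$ or $A\nleq B$ in place of $A\nleq C$; under the other hypotheses, each of these implies $A\nleq C$. We prove a bound that counts the full rungs of an arbitrary ladder.

\begin{Theorem}\label{thm:necessary}
Let $\F$ be a finite family of \re sets. There is a function $\Delta$, computable from the join of $\F$, such that for every $n\geq1$: if the sets in $\F$ form a ladder of height at least $n$, then $\Delta$ is not $\omega^n$-c.a.
\end{Theorem}

A ladder may use a set many times. Under the hypotheses of Theorem~\ref{thm:ko}, the sequence $(A,B,C),(A,C,B),(A,B,C),\ldots$ gives ladders of every height in $\{A,B,C\}$. So Theorem~\ref{thm:ko} is a special case of Theorem~\ref{thm:necessary}.

The proof uses layers of protection, a technique that originates with \citet{downey} and \citet{weinstein} and was developed in \citet{cds}, \citet{dgw} and \citet{dg}. The use of rungs that are not full is taken from \citet{ko}. We define $\Delta$ before considering any meet, and turn an approximation of $\Delta$ into a clock. This lets us treat the rungs one at a time, by an induction in which each full rung accounts for one digit of the clock.

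Fix enumerations of the sets in $\F$. We say that $A$ \emph{changes below $u$ in $(s,t]$} if $A_s\res u\neq A_t\res u$. Here $t=\infty$ is allowed, with $A_\infty=A$. For each $A,B,C\in\F$ with $A\leq BC$, fix one reduction. A computation with use $v$ consults $B$ and $C$ only below $v$. Define:
\begin{itemize}
\item $\ell(s)$ is the largest $u\leq s$ such that, at stage $s$, all these reductions converge on all inputs below $u$ and give the current values of the sets they compute;
\item $\lambda_s(u)$ is the maximum of $u+1$ and the uses of all their convergent computations on inputs below $u$ at stages $\leq s$.
\end{itemize}
Then $\ell(s)\to\infty$. The function $\lambda_s(u)$ is computable, nondecreasing in both arguments, and bounded in $s$ for each $u$. Its $i$-th iterate $\lambda_s^i(u)$ puts $i$ layers above $u$. For $s\leq t<\infty$ and $u\leq\ell(s)$, the use principle gives:
\begin{itemize}
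\item[(U1)] If $A\leq BC$, $u\leq\ell(t)$, and neither $B$ nor $C$ changes below $\lambda_s(u)$ in $(s,t]$, then $A$ does not change below $u$ in $(s,t]$.
\item[(U2)] If no member of $\F$ changes below $\lambda_s(u)$ in $(s,t]$, then $\lambda_t(u)=\lambda_s(u)$.
\end{itemize}

We now define $\Delta$, using the list from Section~\ref{sec:fickle}. For $k=\langle e,y\rangle$, let $\nu(k,s)$ be the largest digit of any $o^e_t(k)$ with $t\leq s$, or $0$ if none is defined. Put
\[
V(k,s)=\lambda_s^{\,k(\nu(k,s)+1)}(k).
\]
The sequence $o^e_s(k)$ takes finitely many values, so $\nu(k,s)$ and $V(k,s)$ are nondecreasing and bounded in $s$. Say that a finite stage $t\leq s$ is \emph{$k$-valid at $s$} if $V(k,t)\leq\ell(t)$ and no member of $\F$ changes below $V(k,t)$ in $(t,s]$. Let $\Delta_s(k)$ be the least such $t$, if there is one, and let
\[
\Delta(k)=\Delta_\infty(k).
\]
Then $\Delta$ is total and computable from the join of $\F$, and $\Delta_s(k)=\Delta(k)$ for almost all $s$.

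\begin{Lemma}\label{lemma:clock}
Suppose that $\Delta$ is $\omega^n$-c.a.\ and that some member of $\F$ is not computable. Let $M\in\omega$. There are uniformly computable cofinite sets $S_x\subseteq\omega$ and computable functions $o(x,s)\in\omega^n$ and $N(x,s)\in\omega$, defined for $s\in S_x$, with the following properties. Write
\[
Z_j(x,s)=\lambda_s^{\,j(N(x,s)+1)}(x)\qquad(j\leq M).
\]
\begin{enumerate}
\item $N(x,s)$ is nondecreasing and bounded in $s$, and is at least every digit of $o(x,s)$.
\item $Z_M(x,s)\leq\ell(s)$.
\item If $s<s'$ are in $S_x$, then $o(x,s')\leq o(x,s)$. If equality holds, then no member of $\F$ changes below $Z_M(x,s)$ in $(s,s']$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $e$ with $n_e=n$ and $\Delta=\lim_s f^e_s$. For $k=\langle e,y\rangle$, let $\tau(k)$ be the first stage at which $o^e_s(k)$ is defined. Let $K$ be the set of these $k$ for which $\Delta(k)\geq\tau(k)$. The set $K$ is r.e., since membership says that no $t<\tau(k)$ is $k$-valid at $\infty$. It is also infinite. Otherwise, for almost all $k=\langle e,y\rangle$, no member of $\F$ would change below $k$ after stage $\tau(k)$, and all members would be computable.

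Given $x$, effectively find $k\in K$ with $k\geq x,M$. Let $S_x$ consist of the stages $s$ such that
\[
\Delta_s(k)\text{ is defined},\qquad f^e_s(k)=\Delta_s(k)\geq\tau(k),\qquad V(k,s)\leq\ell(s).
\]
This set is cofinite. For $s\in S_x$ and $t=\Delta_s(k)$, put
\[
o(x,s)=o^e_t(k),\qquad N(x,s)=\nu(k,t).
\]
Note that we read the ordinal at stage $t$, not at stage $s$. A stage that is not valid at $s$ is not valid later, so $\Delta_s(k)$ is nondecreasing on $S_x$, and property 1 follows. Since $t$ is $k$-valid at $s$, repeated use of (U2) gives
\begin{equation}\label{eq:zone}
Z_M(x,s)\leq\lambda_s^{\,k(\nu(k,t)+1)}(k)=V(k,t)\leq V(k,s)\leq\ell(s).
\end{equation}
This proves property 2.

For property 3, let $t'=\Delta_{s'}(k)$. If $t'=t$, then $o(x,s')=o(x,s)$ and nothing changes below $V(k,t)$ in $(s,s']$, so \eqref{eq:zone} applies. If $t'\neq t$, then something changes below $V(k,t)$ in $(s,s']$. As $V(k,\cdot)$ is nondecreasing, no stage in $[t,s]$ is $k$-valid at $s'$. Thus $t'>s$. By \eqref{eq:small}, $f^e_t(k)<t=f^e_s(k)$, so the ordinal dropped between $t$ and $s$. Therefore
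\[
o(x,s')=o^e_{t'}(k)\leq o^e_s(k)<o^e_t(k)=o(x,s).\qedhere
\]
\end{proof}

Fix the objects given by the lemma. The numbers $Z_j(x,s)$ are at least $x$, nondecreasing in $j$ and $s$, and bounded in $s$. By property 2, $Z_j(x,s)\leq\ell(s')$ whenever $s\leq s'$ are in $S_x$. This supplies the hypotheses on $\ell$ in all our uses of (U1). Let $o^{[r]}(x,s)$ be $o(x,s)$ with its last $r$ digits deleted; it is the empty tuple if $r\geq n$.

\begin{Definition}
Let $A,C\in\F$, $r\in\omega$ and $j\leq M$. We say that $C$ \emph{$(r,j)$-guards} $A$ if there are uniformly computable cofinite sets $R_x\subseteq S_x$ and a computable function $\gamma(x,s)$, defined for $s\in R_x$ and bounded in $s$ for each $x$, such that the following holds for all $s<s'$ in $R_x$.
\begin{quote}
If $C$ does not change below $\gamma(x,s)$ in $(s,s']$ and $o^{[r]}(x,s)=o^{[r]}(x,s')$, then $A$ does not change below $Z_j(x,s)$ in $(s,s']$.
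\end{quote}
\end{Definition}

\begin{Lemma}\label{lemma:easy}
Let $A,A',C\in\F$.
\begin{enumerate}
\item $C$ $(0,M)$-guards $A$.
\item If $A\leq A'C$ and $C$ $(r,j+1)$-guards $A'$, then $C$ $(r,j)$-guards $A$.
\item If $C$ $(r,j)$-guards $A$ and $r\geq n$, then $A\leq C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part 1 is property 3 of Lemma~\ref{lemma:clock}. For part 2, replace $\gamma$ by $\max(\gamma,Z_{j+1})$ and apply (U1), noting that $\lambda_s(Z_j(x,s))\leq Z_{j+1}(x,s)$. For part 3, use $C$ to find $s\in R_x$ such that $C$ never changes below $\gamma(x,s)$ after $s$. There is one because $\gamma(x,\cdot)$ is bounded. The condition on $o^{[r]}$ is vacuous, so $A_s\res x=A\res x$.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{lemma:rung}
Let $(A,B,C)$ be a rung in $\F$, and suppose that $B$ $(r,j+2)$-guards $A$. Then $C$ $(r,j)$-guards $A$. If the rung is full, then $C$ $(r+1,j)$-guards $A$.
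\end{Lemma}
\begin{proof}
Let $R_x$ and $\gamma$ witness the hypothesis.

\medskip\noindent\emph{Step 1: $C$ can count simultaneous changes.} For each $x$ and $u$ we define \emph{marked} stages $t_0<t_1<\cdots$ in $R_x$. Let $t_0=\min R_x$. Let $t_{i+1}$ be the least $t>t_i$ in $R_x$, if any, such that $B$ changes below $\max(u,\gamma(x,t_i))$ in $(t_i,t]$. As $\gamma(x,\cdot)$ is bounded, there are finitely many marked stages. A marked stage $t>t_0$ is a \emph{collision} if $A$ changes below $u$ in $(t^-,t]$, where $t^-$ is the predecessor of $t$ in $R_x$. Let $\kappa(x,u)$ be the number of collisions, and let $\kappa_s(x,u)$ be the number of collisions $\leq s$.

The set $B$ computes $\kappa$, because it can decide whether there is a next marked stage. The set $A$ computes $\kappa$ too, because no collision comes after a stage of $R_x$ at which $A\res u$ has settled. Now $\kappa$ is Turing equivalent to the \re set $\{\langle x,u,i\rangle:i<\kappa(x,u)\}$. Since $(A,B,C)$ is a rung, $\kappa=\Psi(C)$ for some functional $\Psi$.

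Let $R'_x$ be the set of $s\in R_x$ such that
\[
\Psi(C;x,u)[s]\downarrow=\kappa_s(x,u)\quad\text{for all }u\in\{Z_{j+2}(x,t):t\in R_x,\ t\leq s\}.
\]
Only finitely many $u$ ever occur for a given $x$, so $R'_x$ is cofinite. For $s\in R'_x$, let $\gamma'(x,s)$ be the maximum of $u=Z_{j+2}(x,s)$ and the use of $\Psi(C;x,u)[s]$. This is bounded in $s$. We show that $R'_x$ and $\gamma'$ witness both conclusions.

\medskip\noindent\emph{Step 2: Alternations cost time on the clock.} Fix $s<s'$ in $R'_x$ such that $C$ does not change below $\gamma'(x,s)$ in $(s,s']$. Put $u=Z_{j+2}(x,s)$ and $N=N(x,s)$. From now on, marked stages and collisions refer to this $x$ and $u$. The computation $\Psi(C;x,u)[s]$ persists to $s'$, so $\kappa_s(x,u)=\kappa_{s'}(x,u)$. Hence there is no collision in $(s,s']$.

Call $t\in R_x\cap(s,s']$ an \emph{$A$-stage} if $A$ changes below $u$ in $(t^-,t]$, and define \emph{$B$-stages} likewise. Every $B$-stage is marked. No $A$-stage is marked, since it would be a collision. So no stage is of both kinds, and listing the $A$- and $B$-stages in order gives a word in the letters $A$ and $B$. We claim:
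\begin{equation}\label{eq:drop}
\text{if a $B$-stage $t$ precedes an $A$-stage $t'$, then }o^{[r]}(x,t')<o^{[r]}(x,t).
\end{equation}
Let $t_i$ be the last marked stage $\leq t'$. Then $t\leq t_i<t'$, and $B$ does not change below $\gamma(x,t_i)$ in $(t_i,t']$. But $A$ changes below $u\leq Z_{j+2}(x,t_i)$ in that interval. Since $B$ $(r,j+2)$-guards $A$, we have $o^{[r]}(x,t')\neq o^{[r]}(x,t_i)$. The clock never increases, so \eqref{eq:drop} follows.

\medskip\noindent\emph{Step 3: An arbitrary rung.} Suppose that $o^{[r]}(x,s)=o^{[r]}(x,s')$. By \eqref{eq:drop}, all the $A$-stages precede all the $B$-stages. Let $t$ be the last $A$-stage, or $s$ if there is none. Neither $B$ nor $C$ changes below $u\geq\lambda_s(Z_j(x,s))$ in $(s,t]$. By (U1) and $A\leq BC$, the set $A$ does not change below $Z_j(x,s)$ in $(s,t]$. It does not change below $u$ in $(t,s']$ either. This proves the first conclusion.

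\medskip\noindent\emph{Step 4: A full rung.} Suppose that the rung is full and $o^{[r+1]}(x,s)=o^{[r+1]}(x,s')$. If $r\geq n$, then $o^{[r]}$ is constant. Otherwise, between $s$ and $s'$ it can change only in its last digit, which starts at a value $\leq N$. In either case it drops at most $N$ times. By \eqref{eq:drop}, our word has at most $N$ occurrences of $BA$. It therefore splits into at most $2N+2$ maximal blocks of equal letters.

Put $w_i=\lambda_s^{\,2N+2-i}(Z_j(x,s))$ for $0\leq i\leq2N+2$. Then
\[
w_0=u,\qquad w_{i-1}=\lambda_s(w_i),\qquad w_{2N+2}=Z_j(x,s).
\]
We show by induction on $i$ that, from $s$ to the end of the $i$-th block, neither $A$ nor $B$ changes below $w_i$. For $i=0$, where the end is taken to be $s$, this is trivial.

Suppose that the $i$-th block consists of $B$-stages and ends at $t$. The set $A$ does not change below $u$ between the end of the previous block and $t$. With the induction hypothesis, this shows that $A$ does not change below $w_{i-1}$ in $(s,t]$. Nor does $C$. By (U1) and $B\leq AC$, the set $B$ does not change below $w_i$ in $(s,t]$. A block of $A$-stages is treated in the same way, using $A\leq BC$. This completes the induction.

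After the last block, $A$ does not change below $u$ up to $s'$. So $A$ does not change below $w_{2N+2}=Z_j(x,s)$ in $(s,s']$, which proves the second conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $(A_i,B_i,C_i)_{1\leq i\leq m}$ be a ladder in $\F$ of height at least $n$, and suppose that $\Delta$ is $\omega^n$-c.a. The set $A_1$ is not computable, so Lemma~\ref{lemma:clock} applies with $M=3m$. Let $r_i$ be the number of full rungs with index $>i$. We show by downward induction on $i\geq1$ that
\[
B_i\ \ (r_i,3i)\text{-guards}\ \ A_i.
\]
For $i=m$ this is Lemma~\ref{lemma:easy}(1). If it holds for $i$, then by Lemma~\ref{lemma:rung} the set $C_i$ $(r_{i-1},3i-2)$-guards $A_i$. When $i>1$ we have $C_i=B_{i-1}$ and $A_{i-1}\leq A_iB_{i-1}$, so Lemma~\ref{lemma:easy}(2) gives the statement for $i-1$.

In particular, $C_1$ $(r_0,1)$-guards $A_1$, and $r_0\geq n$. By Lemma~\ref{lemma:easy}(3), $A_1\leq C_1$. This contradicts the definition of a ladder.
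\end{proof}

Theorems~\ref{thm:short} and \ref{thm:main} are now proved.

\section{Screening Other Lattices by their Ladders}\label{sec:screen}

For a finite lattice $L$, let $h(L)\in\omega\cup\{\infty\}$ be the supremum of the heights of its ladders, or $0$ if it has none. Applying Theorem~\ref{thm:necessary} to representatives of the degrees in a copy of $L$ gives:

\begin{Corollary}\label{cor:screen}
Let the \re degree $\bm d$ bound the finite lattice $L$. If $h(L)\geq n\geq1$, then $\bm d$ is $>\omega^n$-fickle. If $h(L)=\infty$, then $\bm d$ is $\geq\omega^\omega$-fickle.
\end{Corollary}

Since the levels are distinct, a lattice that characterizes $>\omega^n$-fickleness has $h(L)\leq n$. In particular $h(F_n)=n$. By Theorem~\ref{thm:main}, the bound in Theorem~\ref{thm:necessary} cannot be raised for any $n$.

The number $h(L)$ is computable from $L$. Form a directed graph on the pairs $(A,C)$ with $A\nleq C$. Draw an edge from $(A,C)$ to $(A',B)$ whenever $(A,B,C)$ is a rung and $A\leq A'\cup B$. Give the edge weight $1$ if the rung is full, and weight $0$ otherwise. Ladders correspond to walks in this graph. So $h(L)=\infty$ if some cycle has positive weight, and otherwise $h(L)$ is the largest weight of a path.

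This test disposes of the candidate that remained at the end of \citet{ko}. Cholak's lattice consists of the pairs $(i,j)\in\omega\times\omega$ with $i+j\leq3$, ordered coordinatewise, together with a top element. \citet[Conjecture 6.2]{ko} conjectured that it characterizes $\geq\omega^\omega$-fickleness. We obtain the necessity half of the conjecture.

\begin{Corollary}\label{cor:cholak}
Every \re degree that bounds Cholak's lattice is $\geq\omega^\omega$-fickle.
\end{Corollary}
\begin{proof}
Any two of the four coatoms join to the top. Moreover,
\[
(0,3)\cap(2,1)=(0,1)\leq(1,2),\qquad(3,0)\cap(1,2)=(1,0)\leq(2,1).
\]
So $\bigl((0,3),(2,1),(1,2)\bigr)$ and $\bigl((3,0),(1,2),(2,1)\bigr)$ are full rungs. Alternating between them gives ladders of every height, and Corollary~\ref{cor:screen} applies.
\end{proof}

\section{Future Work}\label{sec:future}

Together with the theorem on $M_3$, Theorem~\ref{thm:main} gives a finite lattice for each of the properties $>\omega,\ >\omega^2,\ >\omega^3,\ldots$ and $\geq\omega^\omega$. We have not decided whether a finite lattice can characterize a higher level, such as the degrees that are not totally $\omega^\omega$-c.a. Our lower bound does not reach such levels. Each application of Lemma~\ref{lemma:rung} chooses a new functional $\Psi$ non-uniformly, so the number of digits has to be fixed in advance. A positive answer to the next question would show that there is nothing higher to find.

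\begin{Question}
If a finite lattice embeds in $\Rt$, is it bounded by every $\geq\omega^\omega$-fickle \re degree?
\end{Question}

We have also not proved the sufficiency half of the conjecture on Cholak's lattice. More generally, one can ask whether ladders account for all the fickleness that an embedding needs.

\begin{Question}
Suppose that a finite lattice $L$ embeds in $\Rt$ and that $1\leq h(L)<\infty$. Does every $>\omega^{h(L)}$-fickle \re degree bound $L$?
\end{Question}

\end{document}
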